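\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,times,hyperref,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\newcommand{\spn}[1]{\langle #1\rangle}

\hypersetup{colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue}

\title[Tutte Polynomials, Connectivity, and Branch-Width]{The Tutte
  Polynomial Bounds Neither Connectivity Nor Branch-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin and Long showed that matroids with the same Tutte polynomial
  can have arbitrarily large differences in Tutte connectivity,
  vertical connectivity, and branch-width.  In their examples, the
  larger value is less than twice the smaller.  We show that the larger
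  value is not bounded by any function of the smaller.  Every matroid
  is a restriction of a matroid that has the same Tutte polynomial as a
  $\mathbb{Q}$-representable matroid of branch-width at most three.
  Also, for each $k\geq 3$, there is a matroid with Tutte and vertical
  connectivity $k$ that has the same Tutte polynomial as a matroid with
  Tutte and vertical connectivity two.  The constants three and two are
  best possible.
\end{abstract}

\maketitle

\section{Introduction}

Much of what can be counted in a matroid $M$ is recorded in its
\emph{Tutte polynomial},
$$T(M;x,y)=\sum_{S\subseteq E(M)}(x-1)^{r(M)-r(S)}(y-1)^{|S|-r(S)};$$
see \cite{BO} for a survey.  This polynomial also detects some
structure.  By theorems of Crapo \cite{crapo} and Brylawski \cite{bry}
on the beta invariant, it tells us whether $M$ is connected and whether
$M$ is a direct sum of series-parallel networks.  The latter condition
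says that $M$ has branch-width at most two.  It is natural to ask what
the Tutte polynomial says about higher connectivity and larger
branch-width.

Matroids that share a Tutte polynomial can be highly connected;
Bollob\'as, Pebody, and Riordan \cite{BPR} gave non-isomorphic graphs
of this kind.  The work closest to ours is that of Bonin and Long
\cite{BL}, who studied how far apart the connectivities of such
matroids can be.  For each $t$, they gave pairs with Tutte
connectivities $t+1$ and $2t+1$, pairs with vertical connectivities
$2t+1$ and $4t+1$, and pairs with branch-widths $2t+1$ and
$2t+\lceil t/3\rceil+1$.  Their pairs even share Eberhardt's
configuration \cite{config}, and hence \cite{catdata} Derksen's
$\mathcal{G}$-invariant \cite{derksen}.  Bonin and de Mier \cite{BdM}
have since given a general way to produce matroids with the same
configuration.  These results leave open the possibility that the Tutte
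polynomial determines the three parameters approximately, or at least
distinguishes bounded values from unbounded ones.

We show that it does not.  Our main result, Theorem \ref{thm:main}, is
the following.
\begin{quote}
  \emph{Every matroid is a restriction of a matroid that has the same
    Tutte polynomial as a $\mathbb{Q}$-representable matroid of
    branch-width at most three.}
\end{quote}
Thus, the Tutte polynomial of a matroid of branch-width three need not
rule out any given minor.  It also follows that two different numbers
are the branch-widths of matroids with a common Tutte polynomial
exactly when both are at least three (Corollary \ref{cor:pairs}).  Our
second result, Theorem \ref{thm:conn}, treats the other two parameters.
\begin{quote}
  \emph{For each $k\geq 3$, some matroid with Tutte and vertical
    connectivity $k$ has the same Tutte polynomial as a matroid with
    Tutte and vertical connectivity two.}
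\end{quote}
By the theorems of Crapo and Brylawski, neither constant can be
lowered.

The examples in \cite{BL} magnify a fixed pair of matroids, which
enlarges both values at once, so we need a different method.  Given a
matroid $Y$, we build two matroids $A$ and $B$ of branch-width at most
three, one dimension at a time, so that $A$ has the same Tutte
polynomial as a truncation of $B\oplus Y$.  Each new dimension exposes
an error in just one coefficient of a generating function.  We cancel
it by creating dependent hyperplanes, in the spirit of the familiar
formula for relaxing a circuit-hyperplane.  The key point is that all
of the new elements this requires fit on two lines.  For connectivity,
we compare a $2$-sum with a free product, in the sense of Crapo and
Schmitt \cite{free}, and remove the discrepancy by adding dependencies
to the free product.

Unlike the pairs in \cite{BL}, ours are only claimed to share the Tutte
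polynomial.  We do not know whether our theorems have counterparts for
the $\mathcal{G}$-invariant.  Nor do we settle the cases of graphic
matroids and of matroids over a fixed finite field.  Identities of
Panzer \cite{panzer} that link vertex cuts to beta invariants suggest
that graphs may behave differently.

Section \ref{sec:background} collects the known facts that we use.
Section \ref{sec:marked} introduces the operation that adds one
dimension, and Section \ref{sec:bw} applies it to branch-width.
Section \ref{sec:conn}, which depends only on Section
\ref{sec:background}, treats Tutte and vertical connectivity.

Our matroid notation is that of \cite{oxley}.  We write $[n]$ for
$\{1,2,\ldots,n\}$, and $\overline{X}$ for $E(M)-X$ when $M$ is clear.

\section{Background}\label{sec:background}

\subsection{Connectivity and branch-width}

Let $\lambda_M(X)=r(X)+r(\overline{X})-r(M)$.  A pair
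$(X,\overline{X})$ with $\lambda_M(X)<k$ is a \emph{$k$-separation} if
both sets have at least $k$ elements, and a \emph{vertical
  $k$-separation} if both have rank at least $k$.  The \emph{Tutte
  connectivity} $\tau(M)$ is the least positive $k$ for which there is
a $k$-separation, or $\infty$ if there is none.  The \emph{vertical
  connectivity} $\kappa(M)$ is the least positive $k$ for which there
is a vertical $k$-separation, or $r(M)$ if there is none.

A \emph{branch-decomposition} of $M$ is a tree whose internal vertices
have degree three, with the elements of $M$ assigned to distinct
leaves.  Deleting an edge splits $E(M)$ into a pair $(X,\overline{X})$,
which the edge \emph{displays}.  The \emph{width} of the decomposition
is the largest value of $\lambda_M(X)+1$ over the displayed pairs, and
the \emph{branch-width} $bw(M)$ is the least possible width.
Branch-width does not increase under taking minors, it is at most
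$r(M)+1$, and for a direct sum it is the maximum over the summands.
Every branch-decomposition of $U_{r,3r}$ displays a pair with at least
$r$ elements on each side, so $bw(U_{r,3r})=r+1$.

\subsection{The Tutte polynomial}

We work with the generating function
$$Z(M)=\sum_{S\subseteq E(M)}u^{r(S)}v^{|S|}\in\mathbb{Z}[u,v].$$
Two matroids have the same Tutte polynomial if and only if they have
the same polynomial $Z$.  We have $Z(M\oplus N)=Z(M)Z(N)$, and
truncating $M$ to rank $r$ does not change $Z(M)$ modulo $u^r$.  If $M$
has no loops, then
\begin{equation}\label{eq:low}
  Z(M)\equiv 1+u\sum_Q\bigl((1+v)^{|Q|}-1\bigr)\pmod{u^2},
\end{equation}
where $Q$ ranges over the rank-$1$ flats of $M$.

\begin{lemma}\label{lem:div}
  Assume that $|E(M)|=|E(N)|$ and that $u^r$ divides $Z(M)-Z(N)$.  Then
  the coefficient of $u^r$ in $Z(M)-Z(N)$ is divisible by $v^{r+1}$.
  If, in addition, $M$ and $N$ have rank $r$, then $Z(M)=Z(N)$.
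\end{lemma}

\begin{proof}
  The coefficient of $v^j$ in $Z(M)-Z(N)$ is a polynomial in $u$ that
  is divisible by $u^r$ and vanishes at $u=1$.  So it is zero whenever
  its degree is at most $r$.  That is the case if $j\leq r$, and it is
  the case for all $j$ if both matroids have rank $r$.
\end{proof}

The next lemma, which combines known results, shows that the constants
in our theorems are optimal.

\begin{lemma}\label{lem:known}
  For each of the conditions $\tau(M)=1$, $\kappa(M)=1$, $bw(M)\leq 1$,
  and $bw(M)\leq 2$, the Tutte polynomial of $M$ determines whether it
  holds.
\end{lemma}

\begin{proof}
  Let $M$ have $a$ coloops, $b$ loops, and $c$ other components
  $M_1,\ldots,M_c$.  The homogeneous part of least degree in
  $T(M_i;x,y)$ is $\beta_i(x+y)$, where $\beta_i\geq 1$ \cite{crapo}.
  Also, $\beta_i=1$ if and only if $M_i$ is a series-parallel network
  \cite{bry}.  The part of least degree in $T(M;x,y)$ is therefore
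  $\beta_1\cdots\beta_c\,x^ay^b(x+y)^c$, which determines $a$, $b$,
  $c$, and $\beta_1\cdots\beta_c$.

  Now $\tau(M)=1$ if and only if $a+b+c\geq 2$, and $\kappa(M)=1$ if
  and only if $a+c\geq 2$ or $r(M)=1$.  Also, $bw(M)\leq 1$ if and only
  if $c=0$, and $bw(M)\leq 2$ if and only if each $M_i$ is a
  series-parallel network (see \cite{hall}).
\end{proof}

\subsection{Three ways to specify a matroid}

We use the following standard results in Section \ref{sec:conn}.  The
first two are in \cite[Sections 1.4 and 2.1]{oxley}.  The third is a
special case of the description of matroids by their cyclic flats
\cite{sims,cycflats}.

\begin{lemma}\label{lem:local}
  A function $r:2^E\to\mathbb{Z}$ with $r(\emptyset)=0$ is the rank
  function of a matroid if, for all $A\subseteq E$ and distinct
  $e,f\in E-A$,
  \begin{itemize}
  \item[(1)] $r(A\cup e)-r(A)\in\{0,1\}$ for every $e\in E-A$, and
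  \item[(2)] $r(A\cup e)=r(A\cup f)=r(A)$ implies
    $r(A\cup\{e,f\})=r(A)$.
  \end{itemize}
\end{lemma}

\begin{lemma}\label{lem:paving}
  Let $|X|\geq k\geq 2$.  Let $\mathcal{C}$ be a collection of proper
  subsets of $X$, each with at least $k-1$ elements, any two of which
  share at most $k-2$ elements.  Then there is a rank-$k$ matroid on
  $X$ whose hyperplanes are the members of $\mathcal{C}$ and the
  $(k-1)$-sets that lie in no member of $\mathcal{C}$.  In this
  matroid, all sets with at most $k-1$ elements are independent.
\end{lemma}

\begin{lemma}\label{lem:cyc}
  Let $H_1,\ldots,H_t$ be pairwise incomparable subsets of $L$.  Let
  $b,r_1,\ldots,r_t$ be integers with $0<r_i<|H_i|$ and
  $0<b-r_i<|L-H_i|$ for all $i$, and with
  $|H_i\cap H_j|\leq r_i+r_j-b$ whenever $i\ne j$.  Then
  $$r(R)=\min\{|R|,\ b,\ r_1+|R-H_1|,\ \ldots,\ r_t+|R-H_t|\}$$
  is the rank function of a matroid on $L$.
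\end{lemma}

\section{Marked matroids and their extensions}\label{sec:marked}

Fix an infinite field $\mathbb{F}$.  \emph{Points}, \emph{lines}, and
\emph{planes} of a vector space over $\mathbb{F}$ are its subspaces of
dimensions one, two, and three.  Let the matroid $A$ be represented by
vectors in a space $V$, and write $\spn{S}$ for the span of
$S\subseteq E(A)$.  Thus,
$\lambda_A(X)=\dim(\spn{X}\cap\spn{\overline{X}})$.  For a subspace $U$
of $V$, the \emph{trace} of $S$ on $U$ is $\spn{S}\cap U$, and we set
$$Z(A/U)=\sum_{S\subseteq E(A)}u^{r(S)-\dim(\spn{S}\cap U)}v^{|S|}.$$

\begin{dfn}\label{def:marked}
  A \emph{marked matroid} of rank $r\geq 2$ is a triple $(A,\ell,H)$.
  Here $A$ is a rank-$r$ matroid that is represented by nonzero vectors
  in an $r$-dimensional space $V$ over $\mathbb{F}$, and $\ell$ is a
  line of $V$, and $H$ is an independent set of $r-1$ elements of $A$.
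  We require that
  \begin{itemize}
  \item[(M1)] the trace of $H$ on $\ell$ is a point $h$, and no other
    subset of $E(A)$ has trace $h$ on $\ell$, and
  \item[(M2)] $E(A)$ has a partition into sets $Q_1,Q_2,\ldots,Q_n$ of
    rank at most two such that
    $\dim\bigl(\spn{X}\cap(\spn{\overline{X}}+\ell)\bigr)\leq 2$ for
    each initial union $X=Q_1\cup\cdots\cup Q_i$.
  \end{itemize}
\end{dfn}

\begin{lemma}\label{lem:bw3}
  If $(A,\ell,H)$ is a marked matroid, then $bw(A)\leq 3$.
\end{lemma}

\begin{proof}
  Take a rooted binary tree with leaf set $Q_i$ for each $i$, attach
  these trees in order along a path, and suppress vertices of degree
  two.  Each edge displays a pair in which one set is either an initial
  union or a subset of some $Q_i$.  By (M2), $\lambda_A$ is at most two
  on all such sets.
\end{proof}

Call a point of $\ell$ \emph{free} if it is not the trace on $\ell$ of
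any subset of $E(A)$.  All but finitely many points of $\ell$ are free,
and $h$ is not free.  A free point $g$ lies in $\spn{S}$ if and only if
$\ell\subseteq\spn{S}$, so $Z(A/g)$ is the same for all free points
$g$.  We set
$$Z_0(A)=Z(A),\qquad Z_1(A)=Z(A/g),\qquad Z_2(A)=Z(A/\ell).$$
By (M1), the sums $Z(A/h)$ and $Z(A/g)$ differ only in the term for
$S=H$, so
\begin{equation}\label{eq:h}
  Z(A/h)=Z_1(A)+(1-u)u^{r-2}v^{r-1}.
\end{equation}

We now describe how to raise the rank by one; see Figure
\ref{fig:ext}.  The data are a marked matroid $(A,\ell,H)$ of rank $r$,
a possibly empty list $w_1,\ldots,w_s$ of positive integers, and a
subset $I$ of $[s]$.

Regard $V$ as a hyperplane of a space $V'$, and take a plane $\pi$ of
$V'$ with $\pi\cap V=\ell$.  In $\pi$, take lines $m$ and $\ell'$,
other than $\ell$, that meet $\ell$ in two different free points.  Call
a point of $m$ or $\ell'$ \emph{ordinary} if it is on just one of the
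lines $\ell$, $m$, and $\ell'$.  Choose distinct ordinary points
$a_1,\ldots,a_s$ on $m$ and $b_1,\ldots,b_s$ on $\ell'$ so that
\begin{itemize}
\item[(E1)] the line $a_t+b_{t'}$ meets $\ell$ at $h$ if $t=t'\in I$,
  and at a free point otherwise.
\end{itemize}
Put $w_t$ new elements at $a_t$ and one new element at $b_t$.  Then
choose one more ordinary point $p$ on $m$ so that
\begin{itemize}
\item[(E2)] each line $p+b_t$ meets $\ell$ at a free point, and
\item[(E3)] the point $h'=(h+p)\cap\ell'$ is not the trace on $\ell'$
  of any set of elements, old or new, that have been placed so far.
\end{itemize}
Put one new element, also called $p$, at this point.  Let $A'$ be the
resulting matroid, let $P=E(A')-E(A)$, and let $H'=H\cup p$.  We call
$(A',\ell',H')$ an \emph{extension of type} $(w_1,\ldots,w_s;I)$.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=0.95]
    \draw[thick] (-2.6,0)--(4.7,0) node[right] {$\ell$};
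    \draw[thick] (-0.2,-0.3)--(2.25,3.375) node[right] {$m$};
    \draw[thick] (4.2,-0.3)--(1.75,3.375) node[left] {$\ell'$};
    \draw (-2,0)--(3.143,1.286);
    \draw[dashed] (-2,0)--(2.5,2.25);
    \filldraw[fill=white] (-2,0) circle (2.2pt) node[below=2] {$h$};
    \filldraw[fill=white] (2.5,2.25) circle (2.2pt) node[right=2] {$h'$};
    \filldraw (0.4,0.6) circle (2.2pt) node[below right] {$a_1$};
    \filldraw (3.143,1.286) circle (2.2pt) node[right=2] {$b_1$};
    \filldraw (1.5,2.25) circle (2.2pt) node[left=2] {$a_2$};
    \filldraw (3.667,0.5) circle (2.2pt) node[right=2] {$b_2$};
    \filldraw (1,1.5) circle (2.2pt) node[above left] {$p$};
  \end{tikzpicture}
  \caption{The plane $\pi$ in an extension of type $(w_1,w_2;\{1\})$.
    The space that contains $A$ meets this plane in $\ell$.}
  \label{fig:ext}
\end{figure}

\begin{lemma}\label{lem:exists}
  Extensions of every type exist, and each extension of a marked
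  matroid of rank $r$ is a marked matroid of rank $r+1$.
\end{lemma}

\begin{proof}
  Projection from an ordinary point on one of $m$ and $\ell'$ maps the
  other line bijectively onto $\ell$.  Also, projection from $h$ maps
  $m$ bijectively onto $\ell'$.  Choose the pairs $(a_t,b_t)$ in order,
  taking $b_t$ to be the projection of $a_t$ from $h$ when $t\in I$,
  and then choose $p$.  By these bijections, each requirement excludes
  only finitely many points at each choice.  Since $\mathbb{F}$ is
  infinite, the choices can be made.

  As $p$ is not in $V$, the matroid $A'$ has rank $r+1$ and $H'$ is
  independent.  For $S\subseteq E(A)$ and $R\subseteq P$, the modular
  law gives
  \begin{equation}\label{eq:modular}
    \spn{S\cup R}\cap\pi=(\spn{S}\cap\ell)+\spn{R}.
  \end{equation}
  Thus, $\spn{H'}\cap\pi=h+p$, so the trace of $H'$ on $\ell'$ is $h'$.

  Conversely, assume that $S\cup R$ has trace $h'$ on $\ell'$.  Then
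  $p\in R$ by (E3).  The subspace in (\ref{eq:modular}) contains $p$
  and $h'$ but not $\ell'$, so it is the line $h+p$.  That line meets
  $m$ only at $p$, and by (E2) it contains no $b_t$.  So $R=\{p\}$, and
  (\ref{eq:modular}) then forces $\spn{S}\cap\ell=h$.  Hence $S=H$,
  which proves (M1).

  For (M2), follow the partition of $E(A)$ by the set of new elements
  on $m$, and then by the set of new elements on $\ell'$ if there are
  any.  If $X$ is one of the old initial unions, then
  $\spn{X}\subseteq V$ and
  $$V\cap\bigl(\spn{E(A)-X}+\pi\bigr)=\spn{E(A)-X}+\ell,$$
  so the bound for $X$ still holds.  If $X$ is a new initial union,
  then $\spn{E(A')-X}+\ell'$ is the line $\ell'$, so the bound holds
  for $X$ as well.
\end{proof}

The next lemma is the reason for the construction.  The set $I$ affects
only $Z_0(A')$, and only through one explicit term.

\begin{lemma}\label{lem:formula}
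  For each list $w_1,\ldots,w_s$, there are polynomials
  $c_{ij}\in\mathbb{Z}[v]$, for $0\leq i,j\leq 2$, with $c_{20}=0$,
  that have the following property.  If $(A',\ell',H')$ is an extension
  of type $(w_1,\ldots,w_s;I)$ of a marked matroid $(A,\ell,H)$ of rank
  $r$, then
  \begin{align*}
    Z_0(A')&=Z_0(A)+\sum_{j=0}^2u^{j+1}c_{0j}Z_j(A)
             +(1-u)u^rv^r\sum_{t\in I}\bigl((1+v)^{w_t}-1\bigr),\\
    Z_i(A')&=\sum_{j=0}^2u^{j+1-i}c_{ij}Z_j(A)\qquad\text{for } i\in\{1,2\}.
  \end{align*}
  The polynomials $c_{ij}$ do not depend on $A$ or on $I$.
\end{lemma}

\begin{proof}
  Take an ordinary point $g'$ of $\ell'$ that is free for $A'$, so in
  particular is not any $b_t$.  We may choose it so that the lines
  joining $g'$ to $p,a_1,\ldots,a_s$ all meet $\ell$ in points that are
  free for $A$.  Set $U_0=0$, $U_1=g'$, and $U_2=\ell'$, so that
  $$Z_i(A')=\sum_{R\subseteq P}\ \sum_{S\subseteq E(A)}
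  u^{\dim(\spn{S}+\spn{R}+U_i)-i}\,v^{|S|+|R|}.$$

  Fix $i$ and $R$, and let $U=\spn{R}+U_i$.  If $U=0$, that is, if
  $i=0$ and $R=\emptyset$, then the inner sum is $Z_0(A)$.  Otherwise
  $U$ is a subspace of $\pi$ that is not contained in $\ell$.  Write
  $\dim U=j+1$.  Then $U\cap V=U\cap\ell$ has dimension $j$, and
  $$\dim(\spn{S}+U)=j+1+r(S)-\dim\bigl(\spn{S}\cap(U\cap\ell)\bigr).$$
  So the inner sum is
  \begin{equation}\label{eq:inner}
    u^{j+1-i}\,v^{|R|}\,Z\bigl(A/(U\cap\ell)\bigr).
  \end{equation}
  All of the points $p$, $a_t$, $b_t$, and $g'$ are ordinary.  Hence
  $j$ depends only on $i$ and on how many distinct points $R$ occupies
  on each of $m$ and $\ell'$.  Let $c_{ij}$ be the sum of $v^{|R|}$
  over the sets $R$ for which $\dim(\spn{R}+U_i)=j+1$.  This polynomial
  depends only on $w_1,\ldots,w_s$, and $c_{20}=0$.

  The last factor in (\ref{eq:inner}) is $Z_j(A)$ unless $U\cap\ell$ is
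  a point that is not free.  By our choices, this exception occurs
  exactly when $i=0$ and $U=a_t+b_t$ for some $t\in I$, and then
  $U\cap\ell=h$.  For a given $t\in I$, the sets $R$ in question
  consist of the element at $b_t$ and a nonempty set of elements at
  $a_t$.  By (\ref{eq:h}), together they contribute the extra term
  $$u^2\cdot v\bigl((1+v)^{w_t}-1\bigr)\cdot(1-u)u^{r-2}v^{r-1}.$$
  Summing over $t\in I$ completes the proof.
\end{proof}

\section{Branch-width}\label{sec:bw}

We use extensions to build two marked matroids whose generating
functions differ, up to the appropriate order, by a prescribed factor.

\begin{lemma}\label{lem:induct}
  Let $Y$ be a matroid with no loops.  For each $r\geq 2$, there are
  marked matroids $A$ and $B$ of rank $r$, with
  $|E(A)|=|E(B)|+|E(Y)|$, for which
  $$\Delta_i=Z_i(A)-Z_i(B)Z(Y)$$
  is divisible by $u^{r-i}$ for each $i\in\{0,1,2\}$.
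\end{lemma}

\begin{proof}
  We induct on $r$.  For $r=2$, let $\ell=V$ and let $B$ consist of two
  independent vectors.  Obtain $A$ from $B$ by adding, for each
  rank-$1$ flat $Q$ of $Y$, a set of $|Q|$ elements at a new point of
  $\ell$.  In both matroids, let $H$ consist of one element of $B$.
  Conditions (M1) and (M2) are clear.  By (\ref{eq:low}), $u^2$ divides
  $\Delta_0$.  No element lies at a free point, so $Z_1(A)$ and
  $Z_1(B)$, like $Z(Y)$, are congruent to $1$ modulo $u$.  Thus, $u$
  divides $\Delta_1$.  There is nothing to check for $\Delta_2$.

  Now assume that $A$ and $B$ are as stated for some $r\geq 2$.  By
  Lemma \ref{lem:div}, applied to $A$ and $B\oplus Y$,
  $$\Delta_0\equiv u^rv^rD(v)\pmod{u^{r+1}}$$
  for some $D\in\mathbb{Z}[v]$ with $D(0)=0$.  Expanding $D$ in powers
  of $1+v$ and using $D(0)=0$, we get integers $d_w$, finitely many of
  them nonzero, with
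  $$D(v)=\sum_{w\geq 1}d_w\bigl((1+v)^w-1\bigr).$$
  Let $w_1,\ldots,w_s$ be a list in which each $w$ appears $|d_w|$
  times.  Let $I=\{t:d_{w_t}<0\}$ and $J=\{t:d_{w_t}>0\}$.  Write
  $\Phi_I=\sum_{t\in I}\bigl((1+v)^{w_t}-1\bigr)$, and define $\Phi_J$
  likewise, so that $\Phi_J-\Phi_I=D$.

  Let $A'$ be an extension of $A$ of type $(w_1,\ldots,w_s;I)$, and let
  $B'$ be an extension of $B$ of type $(w_1,\ldots,w_s;J)$.  Both
  extensions add the same number of elements.  Let
  $\Delta'_i=Z_i(A')-Z_i(B')Z(Y)$.  The polynomials $c_{ij}$ in Lemma
  \ref{lem:formula} are the same for the two extensions, so
  \begin{align*}
    \Delta'_0&=\Delta_0+\sum_{j=0}^2u^{j+1}c_{0j}\Delta_j
               +(1-u)u^rv^r\bigl(\Phi_I-\Phi_JZ(Y)\bigr),\\
    \Delta'_i&=\sum_{j=0}^2u^{j+1-i}c_{ij}\Delta_j
               \qquad\text{for } i\in\{1,2\}.
  \end{align*}
  Since $u^{r-j}$ divides $\Delta_j$, each term
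  $u^{j+1-i}c_{ij}\Delta_j$ is divisible by $u^{r+1-i}$.  This gives
  the required divisibility of $\Delta'_1$ and $\Delta'_2$.  Since
  $Z(Y)\equiv 1\pmod u$, it also gives
  $$\Delta'_0\equiv u^rv^r(D+\Phi_I-\Phi_J)=0\pmod{u^{r+1}}.$$
  Thus, $A'$ and $B'$ satisfy the lemma in rank $r+1$.
\end{proof}

For example, if $Y=U_{2,2}$, then we start with $A=U_{2,4}$ and
$B=U_{2,2}$.  Here
$$D=4v+v^2=\bigl((1+v)^2-1\bigr)+2\bigl((1+v)-1\bigr).$$
The first step uses the list $2,1,1$, with all three lines $a_t+b_t$
passing through $h$ in $B'$, and none of them doing so in $A'$.

\begin{thm}\label{thm:main}
  Let $\mathbb{F}$ be an infinite field, let $Y$ be any matroid, and
  let $r\geq\max\{2,r(Y)\}$.  There are rank-$r$ matroids $M$ and $N$
  with the same Tutte polynomial such that
  \begin{itemize}
  \item[(1)] $M$ is $\mathbb{F}$-representable and $bw(M)\leq 3$, and
  \item[(2)] $Y$ is a restriction of $N$.
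  \end{itemize}
  If $Y$ is $\mathbb{F}$-representable, then so is $N$.
\end{thm}

\begin{proof}
  Loops of $Y$ can be deleted first and then added to both $M$ and $N$,
  so assume that $Y$ has none.  Take $A$ and $B$ as in Lemma
  \ref{lem:induct}.  Let $M=A$, and let $N$ be the truncation of
  $B\oplus Y$ to rank $r$.  Statement (1) holds by Lemma \ref{lem:bw3},
  and statement (2) holds since $r\geq r(Y)$.  The matroids $M$ and $N$
  have the same size and rank, and
  $$Z(M)\equiv Z(B)Z(Y)\equiv Z(N)\pmod{u^r},$$
  so $Z(M)=Z(N)$ by Lemma \ref{lem:div}.  The last assertion holds
  because direct sums and truncations preserve representability over an
  infinite field.
\end{proof}

Taking $Y=U_{r,3r}$ gives $bw(N)=r+1$, which is the largest
branch-width that a rank-$r$ matroid can have.  We can now say exactly
which pairs of branch-widths occur.

\begin{cor}\label{cor:pairs}
  Let $1\leq j<k$.  There are matroids of branch-widths $j$ and $k$
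  that have the same Tutte polynomial if and only if $j\geq 3$.  When
  $j\geq 3$, both can be chosen to be $\mathbb{Q}$-representable.
\end{cor}

\begin{proof}
  Lemma \ref{lem:known} shows that $j\geq 3$ is necessary.  If
  $j\geq 3$, apply Theorem \ref{thm:main} with
  $\mathbb{F}=\mathbb{Q}$, $r=k-1$, and $Y=U_{r,3r}$.  Then
  $bw(M)\leq 3$ and $bw(N)=k$.  Taking the direct sum of each with
  $U_{j-1,3j-3}$ gives the required pair.
\end{proof}

The next corollary is immediate from the theorem.

\begin{cor}
  Let $\mathcal{M}$ be a class of matroids that is closed under
  restriction and that contains all $\mathbb{Q}$-representable matroids
  of branch-width at most three.  If membership in $\mathcal{M}$ is
  determined by the Tutte polynomial, then $\mathcal{M}$ is the class
  of all matroids.
\end{cor}

Our construction uses large parallel classes, but these can be avoided
if we only want $Y$ as a minor of $N$.  Let $M^{(2)}$ be obtained from
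$M$ by replacing each element with two elements in series.  Then
$$Z(M^{(2)})=\sum_{S\subseteq E(M)}u^{r(S)}(uv^2)^{|S|}
(1+2uv)^{|E(M)|-|S|},$$
which is determined by $Z(M)$.  This operation preserves
representability and the bound $bw(M)\leq 3$, and it turns matroids
without loops into simple matroids.  Every matroid is a minor of one
without loops.  So every matroid is a minor of a simple matroid that
has the same Tutte polynomial as a simple $\mathbb{Q}$-representable
matroid of branch-width at most three.

\section{Tutte connectivity and vertical connectivity}\label{sec:conn}

The matroids in Theorem \ref{thm:main} have small circuits, so we need
a second construction for Tutte connectivity.  Fix $k\geq 3$.  The
construction has two further parameters, $b\geq 2k^2$ and $n\geq 4k$.
We will choose $b$ first and then $n$.

Let $L$ be a set of $b+k$ elements.  Choose subsets
$H_1,\ldots,H_{k-2}$ of $L$ whose complements are pairwise disjoint,
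with $|L-H_j|=2k-2-j$.  Set $r_j=|H_j|-1=b-k+1+j$.  For $i\ne j$, we
have
$$|H_i\cap H_j|=b-3k+4+i+j\leq r_i+r_j-b,$$
so Lemma \ref{lem:cyc} gives a rank-$b$ matroid $\Lambda$ on $L$.  Let
$\nu(R)=|R|-r_\Lambda(R)$.  By the rank formula, $\nu(R)=|R|-b$ if
$|R|>b$.  If $|R|\leq b$, then $\nu(R)=1$ when $R$ contains some $H_j$,
and $\nu(R)=0$ otherwise.  This gives the following properties.
\begin{itemize}
\item[(L1)] We have $\nu(R)\geq 2$ if and only if $|R|\geq b+2$, and
  all such sets span $\Lambda$.
\item[(L2)] The circuits of $\Lambda$ are the sets $H_j$ and the
  $(b+1)$-sets that contain no $H_j$.  The sets of nullity one that
  contain a given circuit are its supersets with at most $b+1$
  elements.
\item[(L3)] Each hyperplane of $\Lambda$ has at most $b$ elements, so
  each cocircuit has at least $k$ elements.
\end{itemize}
Say that a circuit of $\Lambda$ has \emph{level} $j$ if it has
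$b-k+2+j$ elements.  Thus, $H_j$ has level $j$, and all other circuits
have level $k-1$.

Let $X$ be a set of $n$ elements that is disjoint from $L$.

\begin{dfn}
  A \emph{labeled family} is a collection $\mathcal{C}$ of subsets of
  $X$, each with at least $k-1$ and at most $2k-3$ elements, along with
  a circuit $H(C)$ of $\Lambda$, the \emph{label} of $C$, for each
  $C\in\mathcal{C}$.  Two members of $\mathcal{C}$ must share at most
  $k-2$ elements, and at most $k-3$ elements if they have the same
  label.
\end{dfn}

Given a labeled family, let $P$ be the rank-$k$ matroid on $X$ that
Lemma \ref{lem:paving} provides.  Throughout this section, $S$ denotes
a subset of $X$ and $R$ a subset of $L$.  Let $M$ be the $2$-sum of the
free extension of $P$ and the free coextension of $\Lambda$, with the
two added elements as basepoints.  In the free extension, the basepoint
is spanned by $S$ if and only if $r_P(S)=k$.  In the free coextension,
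$R$ has rank $r_\Lambda(R)+\min\{1,\nu(R)\}$, and it spans the
basepoint if and only if $\nu(R)\geq 1$.  Therefore
\begin{equation}\label{eq:rM}
  r_M(S\cup R)=r_\Lambda(R)+
  \min\bigl\{k,\ r_P(S)+\min\{1,\nu(R)\}\bigr\}.
\end{equation}

Call $S\cup R$ \emph{special} if $\cl_P(S)$ is a member $C$ of
$\mathcal{C}$, and $\nu(R)=1$, and $H(C)\subseteq R$.  Let
$\epsilon(S\cup R)$ be $1$ for special sets and $0$ for all others.
Define
\begin{equation}\label{eq:rN}
  r_N(S\cup R)=r_\Lambda(R)+\min\{k,\ r_P(S)+\nu(R)\}-\epsilon(S\cup R).
\end{equation}
Without the last term, this is the rank function of the free product of
$P$ and $\Lambda$, which we denote by $N_0$.

\begin{lemma}\label{lem:matroid}
  Equation \emph{(\ref{eq:rN})} defines a matroid $N$ on $X\cup L$.
\end{lemma}

\begin{proof}
  We check the conditions in Lemma \ref{lem:local}.  For $A=S\cup R$,
  let $t(A)=r_P(S)+\nu(R)$ and
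  $\delta(A)=\max\{0,k-t(A)\}+\epsilon(A)$.  Thus,
  $r_N(A)=r_\Lambda(R)+k-\delta(A)$, and all special sets have $t=k$.

  Let $e\notin A$.  Call $e$ \emph{passive} if $e\in\cl_P(S)$ or
  $e\in L-\cl_\Lambda(R)$, and \emph{active} otherwise.  Adding a
  passive element changes neither $\cl_P(S)$ nor the set of circuits in
  $R$, so it does not change $\delta$.  Thus, it raises $r_N$ by $0$ in
  the first case and by $1$ in the second.  Adding an active element
  leaves $r_\Lambda(R)$ unchanged and raises $t$ by one, so
  \begin{equation}\label{eq:active}
    r_N(A\cup e)-r_N(A)=\delta(A)-\delta(A\cup e)=
    \begin{cases}
      1, & \text{if } t(A)\leq k-2,\\
      1-\epsilon(A\cup e), & \text{if } t(A)=k-1,\\
      \epsilon(A), & \text{if } t(A)\geq k.
    \end{cases}
  \end{equation}
  This proves condition (1) and shows that $\delta$ never increases as
  elements are added.

  For condition (2), assume that $r_N(A\cup e)=r_N(A\cup f)=r_N(A)$.
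  Neither $e$ nor $f$ is in $L-\cl_\Lambda(R)$, so
  $\delta(A\cup e)=\delta(A\cup f)=\delta(A)$, and we must show that
  $\delta(A\cup\{e,f\})=\delta(A)$.  This is clear if $\delta(A)=0$ or
  if either element is in $\cl_P(S)$.  Otherwise both elements are
  active, and (\ref{eq:active}) shows that $t(A)=k-1$ and that
  $A\cup e$ and $A\cup f$ are special.

  If $e,f\in L$, then $\nu(R)=0$.  However, the label of $\cl_P(S)$
  lies in both $R\cup e$ and $R\cup f$, and hence in $R$, which is
  impossible.  So we may assume that $e\in X$.  Then $\nu(R)=1$ and
  $r_P(S)=k-2$.  Also, $f\in X$, for otherwise $\nu(R\cup f)=2$.  Now
  $\cl_P(S\cup e)$ and $\cl_P(S\cup f)$ are members of $\mathcal{C}$
  that contain $S$ and have the same label, namely, the unique circuit
  in $R$.  Since $|S|\geq k-2$, they are equal.  Hence $A\cup\{e,f\}$
  is special, and $\delta(A\cup\{e,f\})=1=\delta(A)$.
\end{proof}

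\begin{lemma}\label{lem:kconn}
  We have $\tau(N)=\kappa(N)=k$.
\end{lemma}

\begin{proof}
  Consider a pair $(A,\overline{A})$, with $A=S\cup R$.  By symmetry,
  we may assume that $|X-S|\geq n/2\geq 2k$.  Then $X-S$ spans $P$, so
  $r_N(\overline{A})=r_\Lambda(L-R)+k$.  Since $r(N)=b+k$ and
  $r_P(S)\geq\min\{|S|,k-1\}$, Equation (\ref{eq:rN}) gives
  $$\lambda_N(A)\geq\lambda_\Lambda(R)+\min\{k-1,\ |S|+\nu(R)\}.$$
  By (L3),
  $\lambda_\Lambda(R)+\nu(R)=r_{\Lambda^*}(R)\geq\min\{|R|,k-1\}$.
  Therefore $\lambda_N(A)\geq\min\{k-1,|A|\}$.  So $N$ has no
  $j$-separation, and hence no vertical $j$-separation, with $j<k$.

  The set $A=L-H_{k-2}$ is independent and has $k$ elements, and its
  complement has rank $r(N)-1$.  Thus, $(A,\overline{A})$ is a vertical
  $k$-separation, and so also a $k$-separation.
\end{proof}

We next find a condition under which $Z(M)=Z(N)$.  For
$0\leq e\leq k-2$, let
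$$f_e(v)=\sum_{l=0}^e\binom{k-1+e}{k-1+l}v^l.$$
This is monic of degree $e$.  If $|C|=k-1+e$, then $v^{k-1}f_e$ is the
sum of $v^{|S|}$ over the sets $S$ with $\cl_P(S)=C$.  For
$j\in[k-1]$, let $x_{j,e}$ be the number of members of $\mathcal{C}$
that have $k-1+e$ elements and a label of level $j$.  Set
$$F_j=\sum_{e=0}^{k-2}x_{j,e}f_e \qquad\text{and}\qquad
G_j=\sum_{s=0}^{j-1}\binom{n}{s}\sum_{d=j-s+1}^k
\binom{b+k}{k-d}v^{s+d-j-1}.$$
Note that $G_j$ is a polynomial of degree at most $k-2$ that does not
depend on $\mathcal{C}$.

\begin{lemma}\label{lem:system}
  We have $Z(M)=Z(N)$ provided that
  \begin{equation}\label{eq:system}
    \sum_{i=1}^j\binom{2k-2-i}{j-i}F_i=G_j
    \qquad\text{for all } j\in[k-1].
  \end{equation}
\end{lemma}

\begin{proof}
  We compare both matroids with $N_0$.  By (\ref{eq:rM}), the set
  $S\cup R$ has different ranks in $M$ and $N_0$ exactly when
  $r_P(S)\leq k-2$ and $\nu(R)\geq 2$.  In that case $S$ is
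  independent, say of size $s$.  By (L1), $R$ spans $\Lambda$ and has
  $b+d$ elements, where $d=\nu(R)$.  The two ranks are $b+s+1$ and
  $b+\min\{k,s+d\}$, and
  $$u^{b+s+1}-u^{b+\min\{k,s+d\}}=(1-u)\sum_{j}u^{b+j},$$
  where $j$ ranges over the integers in $[k-1]$ with $s<j<s+d$.  There
  are $\binom{n}{s}\binom{b+k}{k-d}$ such sets for given $s$ and $d$,
  so
  $$Z(M)-Z(N_0)=(1-u)\sum_{j=1}^{k-1}u^{b+j}v^{b+j+1}G_j.$$

  The ranks in $N$ and $N_0$ differ exactly on the special sets.  Let
  $C\in\mathcal{C}$ have $k-1+e$ elements and a label of level $i$.
  The complement of the label in $L$ has $2k-2-i$ elements.  By (L2),
  the sets $R$ of nullity one that contain the label arise by adding
  $j-i$ of those elements, where $i\leq j\leq k-1$.  Such a set $R$ has
  $b-k+2+j$ elements.  If $\cl_P(S)=C$, then $S\cup R$ has rank $b+j$
  in $N$ and rank $b+j+1$ in $N_0$.  So $C$ contributes
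  $$(1-u)\sum_{j=i}^{k-1}\binom{2k-2-i}{j-i}u^{b+j}v^{b+j+1}f_e$$
  to $Z(N)-Z(N_0)$.  Summing over all $C$ and using (\ref{eq:system})
  gives $Z(N)-Z(N_0)=Z(M)-Z(N_0)$.
\end{proof}

\begin{thm}\label{thm:conn}
  For each $k\geq 3$, there are matroids $M$ and $N$ with the same
  Tutte polynomial for which $\tau(M)=\kappa(M)=2$ and
  $\tau(N)=\kappa(N)=k$.
\end{thm}

\begin{proof}
  The main task is to find a labeled family that satisfies
  (\ref{eq:system}).  That system is unitriangular, and
  $f_0,\ldots,f_{k-2}$ form a $\mathbb{Z}$-basis of the integer
  polynomials of degree at most $k-2$.  So it has a unique solution in
  integers $x_{j,e}$.  We first show that these integers are positive
  when $n$ is large.  In the estimates below, $k$ and $b$ are fixed and
  $n$ grows.

  Let $Q=\sum_{l=0}^{k-2}\binom{b+k}{k-2-l}v^l$.  Separating the term
  with $s=j-1$ gives $G_j=\binom{n}{j-1}Q+O(n^{j-2})$, coefficient by
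  coefficient.  By induction on $j$, the same estimate holds for $F_j$.
  Comparing the coefficients of $z^{k-2-l}$ in
  $$(1-z)^{-(k+l)}(1-z)^{-(b-k+3)}=(1-z)^{-(b+l+3)}$$
  gives
  $$\sum_{e=l}^{k-2}\binom{k-1+e}{k-1+l}\binom{b-e}{k-2-e}
  =\binom{b+k}{k-2-l}.$$
  Thus, $Q=\sum_e q_ef_e$, where $q_e=\binom{b-e}{k-2-e}\geq 1$.  Hence
  \begin{equation}\label{eq:x}
    x_{j,e}=q_e\binom{n}{j-1}+O(n^{j-2}),
  \end{equation}
  which is positive for large $n$.

  We now choose $b$.  Let $\eta=16^{-k}/2$, and let $q=\sum_eq_e$, so
  $q\leq(k-1)b^{k-2}$.  By (L2), the number of circuits of level $k-1$
  is at least $\binom{b+k}{k-1}$ minus a constant that depends only on
  $k$.  This has degree $k-1$ in $b$, so we can fix $b$ for which there
  are at least $4q/\eta$ such circuits.

  Let $n$ be large.  By (\ref{eq:x}), we need $O(n^{k-3})$ sets with
  each of the labels $H_1,\ldots,H_{k-2}$, and at most
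  $2q\binom{n}{k-2}$ sets with labels of level $k-1$.  Distribute the
  latter as evenly as possible among the circuits of that level.  This
  prescribes a size and a label for each of $O(n^{k-2})$ sets, and no
  label is used more than $\eta\binom{n}{k-2}$ times.

  We pick these sets one at a time.  Consider a uniformly random subset
  of $X$ of the next prescribed size.  All sizes are at most $2k-3$, so
  the probability that it shares at least $t$ elements with a given
  earlier set is at most
  $$\binom{2k-3}{t}^2\Big/\binom{n}{t}\leq 16^k\Big/\binom{n}{t}.$$
  Thus, with probability at most $1/2$ it shares $k-2$ or more elements
  with an earlier set that has the same label.  With probability
  $O(1/n)$ it shares $k-1$ or more elements with some earlier set.  So
  a valid choice exists at every step, and we obtain a labeled family
  that satisfies (\ref{eq:system}).

  By Lemmas \ref{lem:matroid}, \ref{lem:kconn}, and \ref{lem:system},
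  the resulting matroids $M$ and $N$ have the same Tutte polynomial,
  and $\tau(N)=\kappa(N)=k$.  By Lemma \ref{lem:known}, neither
  $\tau(M)$ nor $\kappa(M)$ is $1$.  Finally, (\ref{eq:rM}) gives
  $r_M(X)=k$, $r_M(L)=b+1$, and $r(M)=b+k$, so $(X,L)$ is a vertical
  $2$-separation of $M$.  Thus, $\tau(M)=\kappa(M)=2$.
\end{proof}

\end{document}
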